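# How to Match Online When Costs Are Powers of Distance

Claude

*Autonomous unpublished manuscript*

## Abstract

Motivated by platforms on which one long match is worse than several short ones, we study online matching with cost $d^p$, where $d$ is an arbitrary metric and $p\ge1$. There are $n$ servers, and $n$ requests arrive independently from an unknown distribution. A constant competitive ratio was recently established for $p=1$. We determine the optimal ratio for every $p$: it is $\Theta(1)$ for $p<2$, $\Theta(\log n)$ for $p=2$, and $\Theta(n^{p/2-1})$ for $p>2$. For $p\le2$, which includes squared distance, we also determine the cost of the best *online* policy on every instance, up to an absolute constant. One polynomial-time algorithm attains all of these bounds without knowing the distribution. Both the algorithm and its analysis rest on a device that Li et al. (2025) used to sell data: hide the points of interest among independent samples, solve a linear program, and keep only their rows. We then specialize to uniform points on the two-dimensional torus, where the best online policy has total squared distance $(1+o(1))\ln^2 n/(8\pi)$.

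## 1 Introduction

Suppose that a platform holds $n$ servers and must assign each of $n$ arriving customers to a free one on the spot. Gupta, Guruganesh, Peng and Wajc (2019) studied this problem when customers are i.i.d. points of a metric space and a match costs its length. They asked whether an online algorithm can stay within a constant factor of the best matching in hindsight. Several papers have just answered yes.

In many uses, however, cost grows faster than distance:

- *Dispatch:* A rider minds one long wait more than two waits of half the length, and the cost $d^p$ with $p>1$ expresses this.
- *Matching by features:* Customers and providers are vectors, and a match is worth their inner product (Chen et al., 2026). Over perfect matchings, maximizing total worth is the same as minimizing total squared distance.
- *Random matching:* Squared distance in the plane is the case in which the leading constant of the offline cost is known (Ambrosio, Stra and Trevisan, 2019).

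The exponent changes the nature of the problem. For $p=1$, the cost of transporting one measure to another is a norm of their difference. For $p>1$, a long move becomes cheaper when it is relayed through other matches, so the cost of an imbalance depends on how many requests are still to come. To our knowledge, the optimal competitive ratio in general metrics has been open for every $p>1$. Nor was it known whether an efficient algorithm can approximate the best online policy within a constant for squared distance.

### 1.1 Main Contributions

**1. The Optimal Competitive Ratio for Every Exponent:** We settle the first question.

> **Theorem 1(a) and Proposition 2 (Informal).** *The optimal competitive ratio is $\Theta(1)$ for $1\le p<2$, $\Theta(\log n)$ for $p=2$, and $\Theta(n^{p/2-1})$ for $p>2$. The upper bounds hold in every metric space with the distribution unknown. The lower bounds hold on the line with the distribution known.*

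**2. Optimality on Every Instance:** At $p=2$ no algorithm stays within a constant of hindsight. Nevertheless, for all $p\in[1,2]$, the same algorithm stays within an absolute constant of the best online policy, which knows the distribution and has unlimited computing power. Theorem 1(b) gives a formula for that policy's cost, up to this constant. For $p>2$ we prove only a factor $O(\log n)$ against this benchmark.

**3. The Exact Constant in the Plane:** For uniform points on the flat torus and $p=2$, the optimal online cost is $(1+o(1))\ln^2n/(8\pi)$ (Theorem 2). The offline optimum gives a lower bound of order only $\log n$.

| Paper | Exponent | Space | Benchmark | Guarantee |
|---|---|---|---|---|
| Gupta et al. (2019) | $p=1$ | any | offline | $O((\log\log\log n)^2)$ |
| Fakcharoenphol et al. (2026); Fan and Kang (2026); arXiv:2612.12210 | $p=1$ | any | offline | $O(1)$ |
| Chen et al. (2026) | $p\ge1$ | Euclidean | limiting offline | additive regret rates |
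| This paper | $p\ge1$ | any | offline | optimal ratio |
| This paper | $1\le p\le2$ | any | best online | $O(1)$ |

*Table 1: Guarantees for i.i.d. requests. We have not tried to optimize our constants, which are large.*

After discussing earlier work, we set up the model in Section 2. Section 3 contains the algorithm and the general theorem, and Section 4 treats the plane.

### 1.2 Related Literature

**Stochastic Metric Matching:** For $p=1$ and random arrival order, the optimal ratio is $\Theta(\log n)$ (Raghvendra, 2016). For i.i.d. arrivals, the Fair-Bias algorithm of Gupta et al. (2019) keeps the set of free servers uniformly random. Holden, Peres and Zhai (2018) use this invariant on the sphere. Harada (2026) reduced the case of an unknown distribution to the analysis of Fair-Bias. Constant ratios are due to Fakcharoenphol, Manurangsi and Vajanopath (2026), Fan and Kang (2026), and the preprint arXiv:2612.12210. The case $p=1$ of Theorem 1 is therefore known.

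**Spatial and Feature-Based Matching:** Kanoria (2022), Chen et al. (2026), and Yang and Yu (2024) obtain optimal or near-optimal rates in Euclidean space. Our lower bound instead applies to each individual distribution and server placement. On the line, logarithmic losses like ours at $p=2$ are familiar from the multisecretary problem (Bray, 2024). Papadimitriou et al. (2021) study the best online policy as a benchmark for maximum-weight matching.

**Planting an Input among Samples:** Li, Ravi, Singh, Yi and Zhang (2025) sell information by inserting the realized state into an i.i.d. sample, solving a linear program on the sample, and using only the part of the solution that belongs to that state. Exchangeability turns constraints on the sample into exact constraints on the distribution. Earlier forms of this device appear in Hartline, Kleinberg and Malekian (2011), Kesselheim et al. (2013), Dughmi and Xu (2016), and the SOAR policy of Chen et al. (2026).

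We use it twice. The first use gives an empirical version of Fair-Bias, for which we claim no novelty in view of the works above. The second use is inside a lower bound that applies to all policies, and it is the source of our general results.

**Random Matching:** Ajtai, Komlós and Tusnády (1984) found the order of the offline cost in the plane. Caracciolo et al. (2014) predicted its constant for $p=2$, and Ambrosio et al. (2019) proved the prediction. Section 4 combines their smoothed Green's function with a martingale penalty in the spirit of Brown, Smith and Sun (2010).

## 2 Preliminaries

### 2.1 Model

An instance has the following parts.

- A complete separable metric space $(X,d)$ and an *exponent* $p\ge1$.
- A set of $n$ labeled *servers*, at arbitrary and possibly repeated points of $X$.
- A *request distribution* $\mu$ on $X$ with a finite $p$-th moment.

In each round $t=1,\dots,n$:

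1. A request $r_t\sim\mu$ arrives, independently of the past.
2. The policy picks a server $s$ from the set $F_t$ of free servers.
3. It pays $d(r_t,s)^p$, and $s$ is no longer free.

### 2.2 The Cost Minimization Problem

We use two benchmarks. Let $\mathrm{OFF}$ be the expected cost of the cheapest perfect matching in hindsight. Let $\mathrm{ON}$ be the infimum of the expected cost over randomized online policies that know $\mu$. Then $\mathrm{OFF}\le \mathrm{ON}$. The *competitive ratio* of a policy is the worst-case ratio of its expected cost to $\mathrm{OFF}$. Our bounds on it are stated through

$$\Gamma_p(n)=\frac1n\sum_{k=1}^n\Big(\frac nk\Big)^{p/2}.$$

This lies between $1$ and $2/(2-p)$ for $p<2$. It is the $n$-th harmonic number for $p=2$, and it has order $n^{p/2-1}$ for fixed $p>2$.

### 2.3 Transport Distances

For finite measures $\alpha,\beta$ of equal mass, let $W^p(\alpha,\beta)$ be the least value of $\int d^p$ over their couplings, and let $W$ be its $p$-th root. We use these standard facts (Villani, 2009). The function $W$ satisfies the triangle inequality. The function $W^p$ scales linearly with mass and satisfies Jensen's inequality, $W^p(\mathbb E\alpha,\mathbb E\beta)\le\mathbb E W^p(\alpha,\beta)$. Adding the same nonnegative measure to both arguments cannot increase $W$.

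For a random variable $Z$, write $\|Z\|=(\mathbb E|Z|^p)^{1/p}$. Let $\mu_k$ be the empirical measure of $k$ independent draws from $\mu$, and put

$$w_k=\|W(\mu_k,\mu)\|.$$

The following elementary facts are proved in Appendix A. The first is a metric analogue of a comparison due to Peyre (2018).

**Proposition 1.** *Let $\nu$ be a fixed probability measure with a finite $p$-th moment.*

*(a) For $\lambda\in(0,1]$, we have $W(\nu,\mu)\le\frac p\lambda\, W\big((1-\lambda)\mu+\lambda\nu,\ \mu\big)$.*

*(b) For $k\le N$, we have $w_k\le (pN/k)\,w_N$.*

*(c) For every $N$, we have $w_N\le2\|W(\mu_N,\nu)\|$.*

## 3 Near-optimal Matching in Every Metric Space

The algorithm treats the earlier requests as its samples and hides the current request among them.

> **Algorithm 1: Matching via a Planted Linear Program**
>
> **Input:** The requests $r_1,\dots,r_t$ and the free servers $F_t$.
>
> 1. Shuffle $r_1,\dots,r_t$ uniformly into a list $z_1,\dots,z_t$. Let $I$ be the position of $r_t$.
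> 2. Compute an optimal solution $q\ge0$ of
> $$\min\sum_{i\le t}\sum_{s\in F_t}d(z_i,s)^p\,q_{i,s}\quad\text{s.t.}\quad\sum_{s}q_{i,s}=\frac1t\ \ \forall i,\qquad\sum_iq_{i,s}=\frac1{|F_t|}\ \ \forall s.$$
> 3. Match $r_t$ to $s$ with probability $t\,q_{I,s}$.

**Remark 1.** The solver is deterministic and is not told $I$. Because of the shuffle, its tie-breaking cannot single out the current request.

Let $\mathrm{ALG}$ be the expected cost of Algorithm 1, and define

$$\Phi=\mathrm{OFF}+\sum_{k=1}^nw_k^p .$$

**Theorem 1.** *There are constants $K_p$, depending only on $p$, and an absolute constant $K$ such that every instance satisfies the following.*

*(a) For all $p\ge1$, $\ \mathrm{ALG}\le K_p\,\Gamma_p(n)\,\mathrm{OFF}$.*

*(b) For $1\le p\le2$, $\ \Phi/K\le\mathrm{ON}\le\mathrm{ALG}\le6\,\Phi$.*

*(c) For $p>2$, $\ \mathrm{ALG}\le K_p\,(1+\ln n)\,\mathrm{ON}$.*

Part (a) cannot be improved, as we show in Section 3.3.

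**Proposition 2.** *Let $\mu$ be uniform on $[0,1]$, with servers at $1/n,2/n,\dots,1$. For every $p\ge1$ there is $c_p>0$ such that $\mathrm{ON}\ge c_p\,\Gamma_p(n)\,\mathrm{OFF}$ for all $n$.*

The difficulty in part (b) is the following. For each $k$, the last $k$ requests cost any policy at least a constant times $kw_k^p$. These bounds concern overlapping sets of requests, so they give only the maximum over $k$. The algorithm pays roughly their sum over dyadic $k$. We must show that a policy cannot settle the imbalances of all scales with one payment near the end. Lemma 2 does this by a lower bound that remains true when late costs are discounted.

**Proof of Theorem 1.** The first ingredient bounds the cost of the algorithm.

**Lemma 1.** $\mathrm{ALG}\le3^{p-1}\big(\mathrm{OFF}+2\sum_{k=1}^nw_k^p\big)$.

The second says that any way of matching $N$ requests to fixed servers controls $w_k$ at every smaller sample size.

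**Lemma 2.** *Let $x_1,\dots,x_N$ be i.i.d. from $\mu$. Let $y_1,\dots,y_N$ be a random ordering of a fixed multiset of $N$ points, depending on the $x_j$ in any way. Put $a_j=\mathbb E\,d(x_j,y_j)^p$. Then for $1\le k\le N$,*

$$w_k^p\le\frac{C_p}{\sqrt{kN}}\sum_{j=1}^N\max\Big\{1,\sqrt{j/k}\Big\}^{p-1}a_j ,$$

*where $C_p$ depends only on $p$ and is increasing in $p$.*

For (a), apply Lemma 2 with $N=n$ to the optimal offline matching. Since $j\le n$, we get

$$w_k^p\le C_p\,(n/k)^{p/2}\,\mathrm{OFF}/n.$$

Sum over $k$, and use Lemma 1 and $\Gamma_p(n)\ge1$.

For (b) and (c), fix any online policy and count time backwards. Let $x_j=r_{n+1-j}$, let $y_j$ be its server, and put $a_j=\mathbb E\,d(x_j,y_j)^p$. The expected cost of the policy is $\Lambda=\sum_ja_j$.

Condition on the history at the moment when $N$ requests remain. The multiset $\{y_1,\dots,y_N\}$ is then fixed, and $x_1,\dots,x_N$ are still i.i.d. So Lemma 2 applies conditionally. Its right side is linear in the costs, so it also holds with the unconditional $a_j$, for all $k\le N\le n$. When $p\le2$, it gives

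$$w_k^p\le C_2\bigg(\frac{\Lambda}{\sqrt{kN}}+\frac1k\sum_{j\le N}\sqrt{\frac jN}\;a_j\bigg).$$

Choose $N=\lfloor\sqrt{kn}\rfloor$. Then $k\le N\le n$ and $N^{-1/2}\le\sqrt2\,(kn)^{-1/4}$. Also, $j\le N$ implies $k\ge j^2/n$. Summing over $k$,

$$\sum_{k=1}^nw_k^p\le\sqrt2\,C_2\,n^{-1/4}\bigg(\Lambda\sum_{k\le n}k^{-3/4}+\sum_{j=1}^n a_j\sqrt j\sum_{k\ge j^2/n}k^{-5/4}\bigg).$$

We have $\sum_{k\le n}k^{-3/4}\le4n^{1/4}$, and $\sum_{k\ge u}k^{-5/4}\le5u^{-1/4}$ for every $u>0$. The right side is therefore at most $9\sqrt2\,C_2\Lambda$. Taking the infimum over policies,

$$\sum_{k=1}^nw_k^p\le13\,C_2\,\mathrm{ON}.\tag{1}$$

Together with $\mathrm{OFF}\le\mathrm{ON}$ and Lemma 1, this proves (b).

For (c), condition in the same way when $k$ requests remain. Apply Proposition 1(c) with $\nu$ uniform on the free servers. This gives $w_k^p\le2^p\Lambda/k$. Sum over $k$ and use Lemma 1. ∎

### 3.1 Proof of Lemma 1: Exact Uniformity

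Generate the requests by drawing $n$ i.i.d. points with labels $1,\dots,n$, and presenting the labels in a uniformly random order $b_1,\dots,b_n$. Condition on the points, and let $A_t=\{b_1,\dots,b_t\}$. We claim that $(A_{t-1},F_t)$ is uniform over pairs of sets of sizes $t-1$ and $n-t+1$. This is clear for $t=1$.

Assume the claim for $t$. Given the past, $b_t$ is uniform outside $A_{t-1}$. Hence $(A_t,b_t,F_t)$ is uniform over triples $(A,b,F)$ of the appropriate sizes with $b\in A$. The shuffle produces a uniform ordering of $A_t$, whatever the values of $b_t$ and $F_t$. So, given $F_t$ and the shuffled list of labels, the solution $q$ is fixed and $I$ is uniform.

Server $s$ is thus chosen with conditional probability $\sum_iq_{i,s}=1/|F_t|$. This proves the claim for $t+1$. For the same reason, the conditional expected cost of round $t$ equals the value of the linear program. That value is $W^p(\mu_t,\sigma_t)$, where $\mu_t$ is the empirical measure of $r_1,\dots,r_t$ and $\sigma_t$ is uniform on $F_t$.

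Let $k=n-t+1$. To bound $\|W(\mu,\sigma_t)\|$, match $n$ fresh requests optimally to all the servers, and independently select $k$ of these requests at random. The selected requests are i.i.d. from $\mu$. Their partners form a uniform $k$-subset of the servers, as $F_t$ does. The selected pairs have expected average cost $\mathrm{OFF}/n$. By the triangle inequality,

$$\|W(\mu_t,\sigma_t)\|\le w_t+\|W(\mu,\sigma_t)\|\le w_t+w_{n-t+1}+(\mathrm{OFF}/n)^{1/p}.$$

Raise this to the power $p$, use $(u+v+w)^p\le3^{p-1}(u^p+v^p+w^p)$, and sum over $t$. ∎

### 3.2 Proof of Lemma 2: Comparing Sample Sizes

We may assume that $\mu$ has finite support. Indeed, for every $\eta>0$ there is a measurable map $g$ with finite range and $\|d(x_1,g(x_1))\|\le\eta$. Replacing each $x_j$ by $g(x_j)$ changes $a_j^{1/p}$ by at most $\eta$ and $w_k$ by at most $2\eta$. The hypotheses are preserved, and we can let $\eta\to0$.

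We will average and rescale the given matching to obtain a flow. For $p>1$, a cheap flow need not give a cheap transport, because a long path costs more than the sum of its edges. The next lemma cuts the paths into short pieces and uses a spare copy of $\mu$ to relay mass at the cuts.

**Lemma 3.** *Consider finitely many directed edges $e=(e^-,e^+)$ between points of $X$, with parallel edges allowed. Each edge has a flow $\gamma_e\ge0$, a number $\kappa_e\in(0,1]$, and a marked endpoint $o_e$. Suppose that $\alpha,\beta$ are finitely supported nonnegative measures and that*

$$\sum_e\gamma_e(\delta_{e^-}-\delta_{e^+})=\alpha-\beta,\qquad\sum_e\kappa_e\gamma_e\,\delta_{o_e}\le\mu .$$

*Then*

$$W^p(\alpha+\mu,\beta+\mu)\le3^{p-1}\sum_e\gamma_e\,\kappa_e^{1-p}\,d(e^-,e^+)^p .$$

**Proof of Lemma 3.** Decompose the flow into weighted cycles and weighted paths, where the paths start according to $(\alpha-\beta)^+$ and end according to $(\beta-\alpha)^+$. Discard the cycles.

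Along each path, give the edges consecutive half-open real intervals of lengths $\kappa_e$. Draw $U$ uniformly from $[0,1)$. *Select* an edge if its interval meets $U+\mathbb Z$, which happens with probability $\kappa_e$. Cut the path at the marked endpoint of every selected edge. Two cuts at the same place enclose a piece with no edges.

In any piece $P$, only the first and last edges can be selected. The intervals of the other edges form one interval that misses $U+\mathbb Z$. Hence $\sum_{e\in P}\kappa_e\le3$, and Hölder's inequality gives

$$\Big(\sum_{e\in P}d(e^-,e^+)\Big)^p\le3^{p-1}\sum_{e\in P}\kappa_e^{1-p}d(e^-,e^+)^p .$$

Send the weight of the path directly from the start of each piece to its end. Average over $U$ and sum over paths. The result is a coupling of $(\alpha-\beta)^++c$ with $(\beta-\alpha)^++c$, where $c$ is the expected measure of the cut points. Its cost is within the claimed bound, and $c\le\sum_e\kappa_e\gamma_e\delta_{o_e}\le\mu$. Finally, add $\min\{\alpha,\beta\}+\mu-c$ to both sides at no cost. ∎

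Returning to Lemma 2, define $B_k\ge0$ by

$$B_k^p=\frac1{\sqrt{kN}}\sum_{j=1}^N\max\Big\{1,\sqrt{j/k}\Big\}^{p-1}a_j .$$

The main step is the following recursion. It is essential that the coefficient of $w_{Mk}$ does not depend on $M$.

**Lemma 4.** *If $M\ge2$ is an integer and $Mk\le N$, then $w_k\le4p\,w_{Mk}+34p\sqrt M\,B_k$.*

**Proof of Lemma 4.** Put $m=Mk$.

*Step 1: Plant two small samples in a larger one.* Draw $z_1,\dots,z_m$ i.i.d. from $\mu$, and transport their empirical measure optimally to $\mu$. The normalized rows of the solution are probability measures $\nu_1,\dots,\nu_m$ with

$$\frac1m\sum_{l}\nu_l=\mu,\qquad\mathbb E\,\frac1m\sum_lW^p(\delta_{z_l},\nu_l)=w_m^p .$$

Independently, choose $2k$ distinct indices $u_1,v_1,\dots,u_k,v_k$ uniformly at random, and uniform signs $\varepsilon\in\{\pm1\}^k$. If $\varepsilon_i=1$, color $u_i$ red and $v_i$ blue. Otherwise do the opposite.

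The red and blue points are two independent samples of size $k$. Call their empirical measures $\mu_k$ and $\mu_k'$. Let $\alpha_\varepsilon$ be the average of the red rows and $\beta_\varepsilon$ the average of the blue rows, so that

$$\alpha_\varepsilon-\beta_\varepsilon=\frac1k\sum_{i=1}^k\varepsilon_i(\nu_{u_i}-\nu_{v_i}).$$

Each color class is a uniform $k$-subset, independent of the points and the rows. Hence $\|W(\mu_k,\alpha_\varepsilon)\|$ and $\|W(\mu'_k,\beta_\varepsilon)\|$ are at most $w_m$. Apply Proposition 1(a) with $\lambda=1/2$, then Jensen's inequality over $\mu_k'$, and then the triangle inequality:

$$w_k\le2p\,\|W(\mu_k+\mu,\ \mu_k'+\mu)\|\le4p\,w_m+2p\,\|W(\alpha_\varepsilon+\mu,\ \beta_\varepsilon+\mu)\| .$$

Now fix the rows and the indices. It suffices to prove

$$\mathbb E_\varepsilon\,W^p(\alpha_\varepsilon+\mu,\ \beta_\varepsilon+\mu)\le(17\sqrt M)^pB_k^p.\tag{2}$$

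*Step 2: Read the signs from the requests.* Given $(x_j,y_j)_{j\le N}$, label the requests independently, giving $x_j$ the label $l$ with probability $\nu_l(x_j)/(m\mu(x_j))$. The labeled requests are i.i.d. Each label is uniform on $\{1,\dots,m\}$, and a request with label $l$ has law $\nu_l$.

Let $Z_l$ count the requests with label $l$, and let $\Delta_i=Z_{u_i}-Z_{v_i}$. Define $\varepsilon_i$ as the sign of $\Delta_i$, with ties broken by an independent fair coin.

Consider exchanging the labels $u_i$ and $v_i$ and flipping the $i$-th coin. This preserves the law of the labels and coins, and among the signs it flips only $\varepsilon_i$. It leaves unchanged all the absolute differences $|\Delta_1|,\dots,|\Delta_k|$, all the pair totals, and all the unpaired counts. Therefore $\varepsilon$ is uniform and independent of these quantities. In particular, we may use this $\varepsilon$ in (2).

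Let $D=\mathbb E|\Delta_1|$. Given $\varepsilon$, the count $Z_{u_i}$ has mean $N/m+\varepsilon_iD/2$, and $Z_{v_i}$ has mean $N/m-\varepsilon_iD/2$. Every other count has mean $N/m$. The signs depend symmetrically on the labeled requests, so all the $x_j$ have the same conditional law given $\varepsilon$. That law is

$$\rho_\varepsilon=\frac1N\sum_l\mathbb E[Z_l\mid\varepsilon]\,\nu_l=\mu+\frac{Dk}{2N}(\alpha_\varepsilon-\beta_\varepsilon).$$

Consequently,

$$N(\rho_\varepsilon-\rho_{-\varepsilon})=Dk\,(\alpha_\varepsilon-\beta_\varepsilon),\qquad\rho_\varepsilon+\rho_{-\varepsilon}=2\mu.\tag{3}$$

The variable $\Delta_1$ is a sum of $N$ independent symmetric variables with values in $\{-1,0,1\}$. Its variance is $V=2N/m\ge2$, and its fourth moment is at most $3V^2+V\le4V^2$. Hölder's inequality gives $D\ge V^{3/2}/(4V^2)^{1/2}=\sqrt V/2$. Thus

$$Dk\ge\sqrt{kN/(2M)}.\tag{4}$$

*Step 3: Turn the matching into a flow.* Let $\gamma_j^\varepsilon$ be the law of $(x_j,y_j)$ given the signs $\varepsilon$. Fix a value of $\varepsilon$. For each $j$, create two families of edges:

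- edges from request to server, carrying the flow $\gamma_j^\varepsilon/(Dk)$;
- edges from server to request, carrying the flow $\gamma_j^{-\varepsilon}/(Dk)$.

The measure $\sum_j\delta_{y_j}$ is deterministic, so the contributions of the server endpoints cancel. By (3), the net outflow is $\alpha_\varepsilon-\beta_\varepsilon$.

Mark the request endpoint of every edge, and give the edges of index $j$ the number

$$\kappa_j=\frac{\min\{1,\sqrt{k/j}\}}{4\sqrt{2M}} .$$

We have $\sum_{j\le N}\sqrt{k/j}\le2\sqrt{kN}$. So (3) and (4) show that

$$\sum_e\kappa_e\gamma_e\delta_{o_e}=\frac{2\mu}{Dk}\sum_j\kappa_j\le\mu .$$

Lemma 3 therefore applies. The averages over $\varepsilon$ of $\int d^p\,\mathrm d\gamma_j^{\varepsilon}$ and of $\int d^p\,\mathrm d\gamma_j^{-\varepsilon}$ both equal $a_j$. Hence

$$\mathbb E_\varepsilon W^p(\alpha_\varepsilon+\mu,\beta_\varepsilon+\mu)\le\frac{2\cdot3^{p-1}}{Dk}\sum_j\kappa_j^{1-p}a_j\le2\sqrt{2M}\,\big(12\sqrt{2M}\big)^{p-1}B_k^p .$$

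Since $12\sqrt2<17$, this proves (2). ∎

To finish the proof of Lemma 2, take $M=\lceil(8p)^{2p}\rceil$. By definition, $B_{Mk}^p\le B_k^p/\sqrt M$, so $B_{Mk}\le B_k/(8p)$. We prove $w_k\le68pM\,B_k$ by downward induction on $k$.

If $k\le N<Mk$, use Proposition 1(b) and then 1(c), with $\nu$ uniform on the fixed multiset:

$$w_k\le pM\,w_N\le2pM\Big(\frac1N\sum_ja_j\Big)^{1/p}\le2pM\,B_k .$$

If $Mk\le N$, use Lemma 4 and the induction hypothesis:

$$w_k\le4p\cdot68pM\cdot\frac{B_k}{8p}+34p\sqrt M\,B_k\le68pM\,B_k .$$

So Lemma 2 holds with $C_p=(68pM)^p$. ∎

### 3.3 Proof of Proposition 2: Limits of Online Policies

Match the sorted requests to the sorted servers. Every pair is at distance at most $T=\sup_{x\in[0,1]}|\mu_n([0,x])-x|$. The Dvoretzky–Kiefer–Wolfowitz inequality states that $\Pr[T>u]\le2e^{-2nu^2}$ (Massart, 1990). Hence $\mathrm{OFF}=O_p(n^{1-p/2})$.

Let $p\le2$. The distance $W(\mu_k,\mu)$ is at least the gap between the sample mean and $1/2$. This gap has second moment $1/(12k)$ and fourth moment at most $3/(12k)^2$. Hölder's inequality, used as in (4), gives $w_k\ge1/(6\sqrt k)$. By (1),

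$$\mathrm{ON}=\Omega\Big(\sum_{k\le n}k^{-p/2}\Big)=\Omega\big(n^{1-p/2}\,\Gamma_p(n)\big).$$

Let $p>2$. The last request is independent of the last free server, so they are at least $1/4$ apart with probability at least $1/2$. Hence $\mathrm{ON}\ge4^{-p}/2$. On the other hand, $\Gamma_p(n)\,\mathrm{OFF}=O_p(1)$. ∎

## 4 Squared Distance in the Plane

Let $X=\mathbb R^2/\mathbb Z^2$ be the flat torus, let $\mu$ be uniform, and let $p=2$. Ambrosio et al. (2019) proved that

$$w_k^2=(1+o(1))\frac{\ln k}{4\pi k}.\tag{5}$$

So (1) already gives $\mathrm{ON}=\Omega(\log^2n)$. In this setting we can find the leading constant.

**Theorem 2.** *Uniformly over server placements, $\mathrm{ON}\ge(1-o(1))\ln^2n/(8\pi)$. If the servers are i.i.d. uniform, then $\mathbb E[\mathrm{ON}]=(1+o(1))\ln^2n/(8\pi)$.*

### 4.1 A Potential That Follows the Requests

As before, let $x_j$ be the $j$-th request from the end. Fix $\delta\in(0,1)$ and define

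$$g_j(x)=\sum_{\xi\in\mathbb Z^2,\ 0<|\xi|^2\le j^{1-\delta}}\frac{e^{2\pi\mathrm i\,\xi\cdot x}}{4\pi^2|\xi|^2},\qquad f_k(x)=\sum_{j=k}^n\frac{g_j(x-x_j)}j .$$

Each $g_j$ is real and even, with mean zero. By Parseval's identity and comparison with an integral,

$$G_j:=g_j(0)=\int|\nabla g_j|^2=\frac{(1-\delta)\ln j}{4\pi}+O(1).$$

Let $H_k$ be the maximum over the torus of the operator norm of the Hessian of $f_k$.

**Lemma 5.** *For every $\eta>0$, the sum $\sum_{k=1}^n\mathbb E[H_k\mathbf 1_{H_k>\eta}]$ is bounded by a constant that depends only on $\delta$ and $\eta$.*

**Proof of Lemma 5.** Fix an even integer $q\ge8/\delta$. Implied constants below depend only on $q$ and $\delta$.

Fix a second partial derivative, and let $h_j$ be that derivative of $g_j$. It has mean zero and at most $8j^{1-\delta}$ nonzero Fourier coefficients, each of modulus at most one. Thus both $\sup|h_j|$ and $\int h_j^2$ are at most $8j^{1-\delta}$. For an integer $b\ge1$, let

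$$P_b(x)=\sum_{b\le j<2b,\ j\le n}\frac{h_j(x-x_j)}j .$$

At a fixed $x$, the summands are independent, centered and bounded by $8b^{-\delta}$. Their total variance is at most $8b^{-\delta}$. Integrating Bernstein's tail inequality gives $\mathbb E|P_b(x)|^q=O(b^{-\delta q/2})$.

The trigonometric polynomial $P_b^{q/2}$ has $O(b)$ frequencies. By Cauchy–Schwarz and Parseval, $\sup|P_b|^q\le O(b)\int|P_b|^q$. Hence

$$\big(\mathbb E\sup|P_b|^q\big)^{1/q}=O(b^{1/q-\delta/2})=O(b^{-\delta/4}).$$

Sum over $b=k,2k,4k,\dots$ and over the four second derivatives. This gives $(\mathbb EH_k^q)^{1/q}=O(k^{-\delta/4})$, so $\mathbb EH_k^q=O(k^{-2})$. The lemma follows from $H_k\mathbf 1_{H_k>\eta}\le\eta^{1-q}H_k^q$. ∎

### 4.2 The Exact Constant

**Proof of Theorem 2.** Fix the servers and an online policy. Let $y_j$ be the server of $x_j$, and let $\Lambda$ be the expected cost. Put

$$S=\sum_{j=1}^n\frac{G_j}j=\frac{(1-\delta)\ln^2n}{8\pi}+O(\ln n).$$

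Exchanging the order of summation,

$$\sum_k\mathbb E[f_k(x_k)-f_k(y_k)]=\sum_j\frac1j\,\mathbb E\Big[\sum_{k\le j}g_j(x_k-x_j)-\sum_{k\le j}g_j(y_k-x_j)\Big]=S.\tag{6}$$

Indeed, in the first inner sum only the term $k=j$ has nonzero mean, and it equals $G_j$. The second inner sum runs over the servers that are free just before $x_j$ arrives. That set is independent of $x_j$, so the sum has mean zero.

Next, $\nabla g_k(0)=0$. Given $x_k$, the vectors $\nabla g_j(x_k-x_j)$ with $j>k$ are independent and centered. Therefore

$$\sum_k\mathbb E|\nabla f_k(x_k)|^2=\sum_k\sum_{j>k}\frac{G_j}{j^2}\le S.\tag{7}$$

Write $d_k=d(x_k,y_k)$, which is at most one. Taylor's theorem along a shortest segment gives

$$2\big(f_k(x_k)-f_k(y_k)\big)\le2|\nabla f_k(x_k)|\,d_k+H_kd_k^2\le|\nabla f_k(x_k)|^2+(1+\eta)d_k^2+H_k\mathbf 1_{H_k>\eta}.$$

Take expectations and sum over $k$. By (6), (7) and Lemma 5,

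$$(1+\eta)\Lambda\ge S-O_{\delta,\eta}(1).$$

The error terms depend on neither the servers nor the policy. Letting $n\to\infty$ and then $\delta,\eta\to0$ proves the lower bound.

For the upper bound, use the Fair-Bias rule: match each request according to an optimal coupling of $\mu$ with the uniform measure on the free servers. Given the server positions and the past, every free server is equally likely to be used. The set of free labels is therefore independent of the positions. If the servers are i.i.d. uniform, the round with $k$ free servers thus has expected cost exactly $w_k^2$. By (5), the total is $(1+o(1))\ln^2n/(8\pi)$. ∎

## 5 Conclusion

We determined the optimal competitive ratio of online matching with i.i.d. requests for every power $p\ge1$ of the distance, and found a threshold at $p=2$. Up to and including that threshold, a linear program that hides the current request among the earlier ones is within an absolute constant of the best online policy on every instance. For squared distance on the torus we also found the exact leading constant of the online optimum. For $p>2$, we leave open whether an efficient algorithm can approximate the best online policy within a constant.

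## Appendix A. Proof of Proposition 1: Elementary Transport Bounds

(a) Let $\nu'=(1-\lambda)\mu+\lambda\nu$. Leaving the common part $\lambda\nu$ in place gives

$$W(\nu,\nu')\le(1-\lambda)^{1/p}\,W(\nu,\mu)\le(1-\lambda/p)\,W(\nu,\mu).$$

Substitute this into $W(\nu,\mu)\le W(\nu,\nu')+W(\nu',\mu)$ and rearrange.

(b) Put $\lambda=k/N$. The conditional mean of $\mu_N$ given its first $k$ points is $(1-\lambda)\mu+\lambda\mu_k$. By Jensen's inequality, $\|W((1-\lambda)\mu+\lambda\mu_k,\mu)\|\le w_N$. Now apply (a) to each realization of $\mu_k$.

(c) Jensen's inequality gives $W(\mu,\nu)\le\|W(\mu_N,\nu)\|$. Hence

$$w_N\le\|W(\mu_N,\nu)\|+W(\nu,\mu)\le2\|W(\mu_N,\nu)\|.\qquad∎$$
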